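\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}
\newcommand{\MMS}{\mathrm{MMS}}

\title{Online Fair Division with Buffers:\\ Thresholds for General Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When indivisible items arrive one at a time and must be assigned on the spot, an adaptive adversary defeats the standard fairness guarantees. A reordering buffer lets the algorithm postpone up to $b$ of its decisions. The guarantees of Amanatidis et al.~\cite{AGMP26} for this model depend on the number of distinct values or on their range. We study what a buffer can achieve for $n$ agents with arbitrary nonnegative additive valuations.

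For goods, we show that the threshold for proportionality up to one good (PROP1) is exactly $n-1$. A buffer of size $n-1$ gives exact PROP1. With a smaller buffer, no approximation of PROP1, of the maximin share (MMS), or of envy-freeness up to one good (EF1) is independent of the number of goods. A buffer of size $2n-2$ gives $\frac1n$-EF1, or an MMS approximation of $\Theta(\frac{1}{\log n})$ that no larger buffer improves asymptotically. For chores, we determine the whole trade-off: for $b\le n-1$, the optimal PROP1 ratio is exactly $\frac{n}{b+1}$, and the optimal MMS ratio is within an additive $1$ of this value.

These results concern the final allocation. If the allocated goods must be fair after every round, we show that no buffer of bounded size gives any approximation of envy-freeness up to any fixed number of goods, even for two agents. Our main tool extends the length-penalized adversary of Du and Sun~\cite{DS26} so that it drives many agents to their limits at the same time.
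\end{abstract}

\section{Introduction}

In online fair division, indivisible items appear over time and have to be divided among agents who value them differently. The usual examples are food donations that must be sent to charities and jobs that must be dispatched to workers~\cite{AAGW15,BKPP18}. The standard model requires each item to be assigned before the next one is seen. In practice there is often a little room to wait: a food bank has a few shelves, and a dispatcher has a short queue.

We consider $n$ agents with nonnegative additive valuations and a sequence of $m$ items chosen by an adaptive adversary. The items are either all goods or all chores. The algorithm knows nothing about future items, and its assignments are irrevocable. It may keep up to $b$ items unassigned in a \emph{reordering buffer}, which it empties when the sequence ends. The case $b=0$ is the standard online model, and the case $b=m$ is the offline model.

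We use three common fairness notions. Envy-freeness up to one good (EF1) allows envy that disappears when one good is removed from the envied bundle~\cite{LMMS04,Budish11}. Proportionality up to one item (PROP1) asks that each agent reach a $1/n$ share after a correction by one item~\cite{CFS17}. The maximin share (MMS) is what an agent can secure by forming $n$ bundles and receiving the worst~\cite{Budish11}.

Without a buffer, very little is possible. For goods, EF1 and MMS admit no positive approximation~\cite{NPT25,ZBW23}. The same holds for PROP1 if the approximation must be independent of $m$~\cite{DS26,NT26}. For chores, no algorithm beats the ratio $n$ obtained by giving everything to one agent~\cite{STWZ25,NT26}.

The work closest to ours is by Amanatidis, Giaconi, Markakis and Protopapas~\cite{AGMP26}, who study reordering buffers for online fair division. Their algorithms keep the allocated items EF1 in every round, using a buffer that grows with $n$ and with the number of distinct values of an agent. Their extension to general valuations depends on the ratio between an agent's values. They also prove limitations of smaller buffers and of lookahead.

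This leaves the power of buffers for general additive valuations unresolved, and we ask three questions about it. First, does a buffer whose size depends only on $n$ restore fairness of the final allocation, and how large must it be? Second, does the guarantee improve gradually with the buffer size, or is there a threshold? Third, can such a buffer keep the allocated items approximately envy-free in every round? We answer all three questions, exactly for PROP1 and up to a factor of two in the buffer size for MMS and EF1.

\subsection{Our Contributions}

We write $h_n=1+\frac12+\dots+\frac1n$, and $\ln^{(c)}$ for the natural logarithm applied $c$ times.

\paragraph{Goods: the algorithms.}
A buffer of size $n-1$ suffices for an exactly PROP1 final allocation (Theorem~\ref{thm:prop1}). A buffer of size $2n-2$ suffices for $\frac{1}{h_{n-1}+1}$-MMS, and also for $\frac1n$-EF1 (Theorem~\ref{thm:mms}). The MMS guarantee equals the one of Epstein, Levin and van Stee~\cite{ELS11} for identical valuations, where no bounded buffer can beat $1/h_n$. A buffer of size $O(n^3/\varepsilon)$ suffices for $(1-\varepsilon)$-EF1 (Theorem~\ref{thm:ef1}). None of these bounds depends on $m$ or on the values.

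\paragraph{Goods: an impossibility result.}
Our main result shows that one slot fewer than $n-1$ destroys all of these guarantees. For fixed $n$ and $b\le n-2$, every algorithm has competitive ratio
\[
O\!\left(\frac{\ln^{(b+2)} m}{\ln^{(b+1)} m}\right)
\]
for each of PROP1, MMS and EF1 (Theorem~\ref{thm:goods-lb}). Hence the best PROP1 ratio that is independent of $m$ jumps from $0$ to $1$ at $b=n-1$. For $b=0$ the bound is the $O(\frac{\log\log m}{\log m})$ bound of Du and Sun~\cite{DS26}.

\paragraph{Chores: the exact trade-off.}
For chores, every slot helps. For each $b\le n-1$, the optimal PROP1 ratio is exactly $\frac{n}{b+1}$, and the optimal MMS ratio lies between $\frac{n}{b+1}$ and $\frac{n}{b+1}+1$ (Theorems~\ref{thm:chores-alg} and~\ref{thm:chores-lb}). In particular, a constant ratio is achievable if and only if $b=\Omega(n)$. The case $b=0$ of the lower bound recovers the ratio $n$ of Song et al.~\cite{STWZ25} and of Neoh and Teh~\cite{NT26}.

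\paragraph{Fairness in every round.}
For all $n\ge2$, $k\ge1$ and $\alpha>0$, keeping the allocated goods $\alpha$-envy-free up to $k$ goods after every round requires $b>m^{1/(nk+1)}-2$ (Theorem~\ref{thm:every-round}). Thus the dependence on the values in the every-round guarantees of~\cite{AGMP26} cannot be removed, even if EF1 is relaxed both multiplicatively and in the number of removed goods.

\subsection{Technical Overview}

\paragraph{Algorithms.}
The algorithms combine known tools. We maintain a fair fractional allocation in which few items are split, and we keep exactly the split items in the buffer. This is an online use of the forest rounding of~\cite{LST90,BD05} and of the floating-variable method of~\cite{BG81}. For MMS and EF1, we also reserve valuable goods by a picking sequence. Harmonic shares of the unreserved goods appear in~\cite{ELS11} and, for non-identical valuations, in~\cite{BFM26}.

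\paragraph{Counterexamples.}
The first two lower bounds build on an idea of Du and Sun~\cite{DS26}. They give an agent a score that every fair algorithm must keep bounded, and they choose a continuation of the input that nearly maximizes this score minus a penalty for length. The agent can then no longer afford to miss even a tiny good. Goods of geometrically growing value are forced on her while a second agent starves.

A single slot defeats this adversary, because the algorithm can hold back the latest tiny good and pass on the earlier ones. To overflow $b$ slots for goods, we need $b+1$ agents who are all at their limits at once. For chores we need all $n$ agents at their limits. The difficulty is that driving one agent to her limit may move the others away from theirs.

We resolve this by nesting the maximizations. Each new agent maximizes her penalized score only over continuations whose values for the earlier agents stay below a geometric schedule. The schedule is small enough to keep the earlier agents at their limits. It is also large enough to contain the final attack, so the new agent's maximality applies to that attack.

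The every-round lower bound uses a separate, ordinal argument.

\subsection{Further Related Work}

\paragraph{Online fair division.}
Benad\`e et al.~\cite{BKPP18} study additive envy under bounded values, and He et al.~\cite{HPPZ19} allow earlier assignments to be revised. Several papers give the algorithm advance information, such as total values or maximum item values~\cite{ZBW23,NPT25,CFKNPT25,DS26,NT26}. Kahana et al.~\cite{KSH26} show that, without a buffer, envy-freeness up to $k$ goods requires $k$ to be linear in $m$. The lower bounds for chores in~\cite{STWZ25,NT26} also add agents one at a time and use quickly growing costs. They assume that each chore is assigned on arrival.

\paragraph{Buffers in scheduling and vector balancing.}
Reordering buffers are well studied for makespan minimization~\cite{KKST97,EOW14} and machine covering~\cite{ELS11}. On identical machines these problems correspond to MMS with identical valuations. Peng and Yan~\cite{PY98} study a vector balancing game with a buffer, in which the required buffer size is governed by the dimension. Our lower bounds differ in that they hold against one-sided guarantees with large multiplicative slack.

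\section{Preliminaries}

For a positive integer $k$, let $[k]=\{1,\dots,k\}$. The agents are $N=[n]$, with $n\ge2$, and the items are $M=\{g_1,\dots,g_m\}$, in order of arrival. Agent $i$ has an additive function $v_i:2^M\to\mathbb{R}_{\ge0}$, which measures value for goods and cost for chores. We write
\[
V_i=v_i(M)\qquad\text{and}\qquad H_i=\max_{g\in M}v_i(g).
\]

In round $t$, the item $g_t$ is revealed with all its values and enters the buffer. The algorithm then irrevocably allocates any number of buffered items, leaving at most $b$. After round $m$, it allocates the remaining items. The result is a partition $A=(A_1,\dots,A_n)$ of $M$.

The maximin share $\MMS_i$ of goods is the maximum, over partitions of $M$ into $n$ bundles, of the smallest value of a bundle under $v_i$. For chores, it is the minimum over such partitions of the largest cost of a bundle.

\begin{definition}[Goods]
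Let $\alpha\in(0,1]$. An allocation is
\begin{itemize}[nosep]
\item \emph{$\alpha$-PROP1} if every $i$ has a set $X\subseteq M\setminus A_i$ with $|X|\le1$ and $v_i(A_i\cup X)\ge\alpha V_i/n$;
\item \emph{$\alpha$-MMS} if $v_i(A_i)\ge\alpha\,\MMS_i$ for every $i$;
\item \emph{$\alpha$-EF$k$} if for all $i,j$ there is $X\subseteq A_j$ with $|X|\le k$ and $v_i(A_i)\ge\alpha\, v_i(A_j\setminus X)$.
\end{itemize}
\end{definition}

\begin{definition}[Chores]
Let $\alpha\ge1$. An allocation is \emph{$\alpha$-PROP1} if every $i$ has a set $X\subseteq A_i$ with $|X|\le1$ and $v_i(A_i\setminus X)\le\alpha V_i/n$. It is \emph{$\alpha$-MMS} if $v_i(A_i)\le\alpha\,\MMS_i$ for every $i$.
\end{definition}

An algorithm has \emph{competitive ratio} $\alpha$ for a notion if its final allocation always satisfies the $\alpha$-approximate version of that notion. Our lower bounds use only the following consequences of the definitions.

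\begin{lemma}\label{lem:weak}
If an allocation of goods is $\alpha$-PROP1, $\alpha$-MMS or $\alpha$-EF1, then $v_i(A_i)+H_i\ge\alpha V_i/n$ for every $i$. If an allocation of chores is $\alpha$-PROP1 or $\alpha$-MMS, then $v_i(A_i)\le\alpha V_i/n+\alpha H_i$ for every $i$.
\end{lemma}
\begin{proof}
The statements for PROP1 are immediate. For MMS, add the items one by one to a bundle of smallest current value. The resulting $n$ bundles differ in value by at most $H_i$. Hence $\MMS_i\ge V_i/n-H_i$ for goods, and $\MMS_i\le V_i/n+H_i$ for chores. For EF1, average the inequalities $v_i(A_i)\ge\alpha(v_i(A_j)-H_i)$ over $j\in N$.
\end{proof}

Our algorithms are deterministic and do not know $m$. Theorems~\ref{thm:goods-lb}, \ref{thm:chores-lb} and~\ref{thm:every-round} hold even for algorithms that know $m$. We state them for deterministic algorithms, but this loses nothing. For fixed $m$, the interaction is a perfect-information game of bounded length. If the algorithm has no winning strategy, then backward induction gives the adversary a strategy that wins against every sequence of decisions. This strategy defeats every randomized algorithm with probability one.

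\section{Goods}

\subsection{Goods: Deterministic Algorithms}

We begin with a procedure that works for both goods and chores. It takes nonnegative weights $w_1,\dots,w_n$ that sum to one, and it maintains a fraction $x_{ig}\ge0$ of each arrived item $g$ for each agent $i$, with $\sum_i x_{ig}=1$. The \emph{fractional value} of agent $i$ is $\sum_g x_{ig}v_i(g)$. The \emph{support graph} joins an agent $i$ to a buffered item $g$ whenever $x_{ig}>0$.

Each new item is first split according to the weights. The agents then trade fractions until the support graph is a forest, which leaves few items split.

\begin{lemma}\label{lem:cycle}
If the support graph has a cycle, then the fractions on the cycle can be changed so that at least one edge disappears and no agent's fractional value becomes worse.
\end{lemma}
\begin{proof}
Let the cycle be $i_1,e_1,i_2,e_2,\dots,i_\ell,e_\ell$, with indices modulo $\ell$. Move a signed amount $\delta_s$ of item $e_s$ from $i_s$ to $i_{s+1}$. Keeping the fractional values of $i_2,\dots,i_\ell$ unchanged imposes $\ell-1$ homogeneous linear equations on $\ell$ unknowns, so there is a nonzero solution $\delta$. After replacing $\delta$ by $-\delta$ if necessary, agent $i_1$ is not worse off. Every nonzero $\delta_s$ decreases one positive fraction. Scale $\delta$ so that all fractions stay nonnegative and one of them becomes zero.
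\end{proof}

\begin{algorithm}[ht]
\caption{Allocation with a forest buffer}
\label{alg:forest}
\begin{algorithmic}[1]
\REQUIRE Nonnegative weights $w_1,\dots,w_n$ with sum one.
\WHILE{a new item $g$ arrives}
\STATE Put $g$ in the buffer and set $x_{ig}\gets w_i$ for every $i$.
\STATE While the support graph has a cycle, apply Lemma~\ref{lem:cycle}.
\STATE Allocate each buffered item that has exactly one neighbor to that neighbor.
\ENDWHILE
\STATE Root each tree of the support graph at an agent, with agent $n$ as the root of her tree.
\STATE Allocate each buffered good to its parent, or each buffered chore to one of its children.
\ENSURE Allocation $A$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:forest}
If $r$ of the weights are positive, then Algorithm~\ref{alg:forest} uses a buffer of size $r-1$. Moreover, the following hold for every agent $i$.
\begin{enumerate}[label=(\roman*),nosep]
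\item For goods, $v_i(A_i\cup X)\ge w_iV_i$ for some $X\subseteq M\setminus A_i$ with $|X|\le1$. For $i=n$ we may take $X=\varnothing$.
\item For chores, $v_i(A_i\setminus X)\le w_iV_i$ for some $X\subseteq A_i$ with $|X|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Agents of weight zero never have an edge. At the end of a round, the $q$ buffered items and the $r$ agents of positive weight form a forest in which each item has degree at least two. Thus $2q\le q+r-1$, which gives $q\le r-1$.

A new item $g$ adds $w_iv_i(g)$ to the fractional value of $i$, and Lemma~\ref{lem:cycle} never makes this value worse. So the final fractional value is at least $w_iV_i$ for goods and at most $w_iV_i$ for chores. In the rooted forest, each agent has at most one parent item, and agent $n$ has none. For goods, she receives every other item of which she holds a positive fraction. For chores, her parent is the only buffered item she can receive.
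\end{proof}

Taking $w_i=1/n$ for all $i$ gives our first result.

\begin{theorem}\label{thm:prop1}
For goods, there is a deterministic algorithm with a buffer of size $n-1$ whose final allocation is PROP1.
\end{theorem}

For MMS and EF1, the one good lost in the rounding may be too valuable. We compensate for it with a \emph{reserve}. The reserve is a sequence of positions in the buffer, each with a fixed owner and room for one good.

A new good is carried through the positions in order. At the first empty position, the carried good is stored and the round ends. At an occupied position, the owner swaps the carried good with the stored one if she strictly prefers the carried good. A good that is carried past the last position becomes \emph{ordinary} and is handed to a second procedure. When the input ends, each reserved good goes to the owner of its position.

\begin{lemma}\label{lem:reserve}
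At the end of every round, the owner of an occupied position values its good at least as much as every good in a later position and every ordinary good.
\end{lemma}
\begin{proof}
Each of these goods was once carried past the position. At that time it was worth no more to the owner than the good that stayed. Her value for the stored good never decreases.
\end{proof}

Let $W_i$ denote the total value of the ordinary goods to agent $i$.

\begin{theorem}\label{thm:mms}
For goods, there is a deterministic algorithm with a buffer of size $2n-2$ that is $\frac{1}{h_{n-1}+1}$-MMS. There is also one that is $\frac1n$-EF1.
\end{theorem}
\begin{proof}
Use $n-1$ positions, where agent $i$ owns position $i$, and run Algorithm~\ref{alg:forest} on the ordinary goods. This needs $2n-2$ slots. If $m<n$, then all maximin shares are zero and no agent receives two goods. So assume $m\ge n$, and let $r_i$ be the final good in position $i$.

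By Lemma~\ref{lem:reserve}, an agent $i<n$ values $r_i$ at least as much as the ordinary good that she may lose in Lemma~\ref{lem:forest}(i). Agent $n$ loses nothing. Therefore
\begin{equation}\label{eq:share}
v_i(A_i)\ge w_iW_i\qquad\text{for every }i.
\end{equation}
With $w_i=1/n$, this proves $\frac1n$-EF1, since each bundle has at most one good that is not ordinary.

For MMS, write $h=h_{n-1}$. Since $h+1\le n$, we have
\[
\sum_{j=1}^n\frac{1}{hj+1}\le\frac{1}{h+1}+\frac{h_n-1}{h}
=1+\frac{1}{h+1}-\frac{1-1/n}{h}\le1 .
\]
Hence we can choose weights with $w_i\ge1/(hj+1)$, where $j=n-i+1$.

Fix an agent $i$. At least $j$ bundles of her maximin partition avoid $r_1,\dots,r_{i-1}$. These bundles consist of ordinary goods and of goods among $r_i,\dots,r_{n-1}$. By Lemma~\ref{lem:reserve}, each of the latter $j-1$ goods is worth at most $v_i(A_i)$ to her. With~\eqref{eq:share}, we obtain
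\[
j\cdot\MMS_i\le(j-1)\,v_i(A_i)+W_i\le(j-1+hj+1)\,v_i(A_i)=j(h+1)\,v_i(A_i).\qedhere
\]
\end{proof}

The logarithmic loss for MMS is necessary. The following bound is due to Epstein, Levin and van Stee, and we include its short proof.

\begin{proposition}[\cite{ELS11}]
For every $b$, no deterministic algorithm with a buffer of size $b$ is $\alpha$-MMS for goods with $\alpha>1/h_n$, even for identical valuations.
\end{proposition}
\begin{proof}
Present $K$ goods of value $1/K$, where $n!$ divides $K$. Let $\ell_1\ge\dots\ge\ell_n$ be the values of the bundles at that point. For any $j\in[n]$, the adversary may finish with $n-j$ goods of value one, which makes the maximin share at least $1/j$. At least $j$ agents receive none of these goods, and one of them ends with value at most $\ell_j+b/K$. Thus $\alpha/j\le\ell_j+b/K$. Summing over $j$ gives $\alpha h_n\le1+nb/K$. Now let $K\to\infty$.
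\end{proof}

For EF1, in contrast, a larger buffer brings the ratio arbitrarily close to one.

\begin{theorem}\label{thm:ef1}
For goods and every $\varepsilon\in(0,1)$, there is a deterministic $(1-\varepsilon)$-EF1 algorithm with a buffer of size $O(n^3/\varepsilon)$.
\end{theorem}
\begin{proof}
Let $K=\lceil2n^2/\varepsilon\rceil$. Use $nK$ positions, owned by the agents in cyclic order.

Split each new ordinary good equally among the agents. While more than $n^2$ ordinary goods are split, choose two holders of each split good and move a signed amount between them. Keeping $\sum_g x_{jg}v_i(g)$ fixed for all $i,j$ imposes $n^2$ homogeneous equations. So there is a nonzero solution, and we scale it until some positive fraction becomes zero. Allocate each ordinary good as soon as it has a single holder. At the end, allocate the split goods arbitrarily. The buffer size is at most $nK+n^2$.

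Let $R_j$ and $S_j$ be the reserved and the ordinary goods of agent $j$. Fix $i\ne j$, and let $X$ consist of the good in the first position of $j$, if there is one. Every later position of $j$ is preceded by a distinct position of $i$. Hence $v_i(R_j\setminus X)\le v_i(R_i)$ by Lemma~\ref{lem:reserve}. If there are no ordinary goods, we are done.

Otherwise all positions are occupied. Let $\mu$ be the largest value of an ordinary good to $i$, so that $v_i(R_i)\ge K\mu$. Each fractional bundle of ordinary goods is worth exactly $W_i/n$ to her, and the final rounding changes this by at most $n^2\mu$. Therefore
\[
v_i(A_j\setminus X)\le v_i(R_i)+v_i(S_i)+2n^2\mu\le(1+\varepsilon)\,v_i(A_i),
\]
which implies the claim.
\end{proof}

\subsection{Goods: An Impossibility Result}

We now show that a buffer of size $n-2$ is too small for any guarantee that is independent of $m$.

\begin{theorem}\label{thm:goods-lb}
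Fix $n\ge2$ and $0\le b\le n-2$. Let $m$ be sufficiently large, and let $L=\ln^{(b+1)}m$. Every deterministic algorithm with a buffer of size $b$ has an instance with $m$ goods on which its allocation is neither $\alpha$-PROP1, nor $\alpha$-MMS, nor $\alpha$-EF1, where
\[
\alpha=\frac{12\,n\,(b+2)\ln L}{L}.
\]
\end{theorem}

We first develop a tool that applies to both goods and chores.

\subsubsection*{Scores and Saturated Histories}

Fix a deterministic algorithm and the number $m$ of items. A \emph{history} $\pi$ is a sequence of $|\pi|\le m$ value vectors. It determines the algorithm's decisions in the first $|\pi|$ rounds. We write $\pi s$ for $\pi$ followed by a further sequence $s$, called a \emph{continuation}. Let $V_i(\pi)$ and $H_i(\pi)$ be the total and the largest value of agent $i$ among the items of $\pi$. Both are zero for the empty history.

A good is \emph{charged} to agent $i$ once it is allocated to another agent. A chore is charged to $i$ once it is allocated to her. Buffered items are charged to nobody. Let $C_i(\pi)$ be the value to $i$ of the items charged to her in the first $|\pi|$ rounds. For a parameter $\rho\in(0,1)$, her \emph{score} is
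\[
\sigma_i(\pi)=C_i(\pi)-\rho V_i(\pi).
\]
Since allocations are irrevocable, $C_i$ never decreases. Thus a continuation lowers $\sigma_i$ by at most its total value to $i$.

Suppose that $k$ is a positive integer and that, on every instance with $m$ items, the final allocation charges each agent $i$ at most $\rho V_i+kH_i$. Any history can be padded to length $m$ with items of value zero. Padding does not change $V_i$ or $H_i$ and does not decrease $C_i$. Hence
\begin{equation}\label{eq:bounded}
\sigma_i(\pi)\le kH_i(\pi)\qquad\text{for every agent $i$ and every history $\pi$.}
\end{equation}
We assume~\eqref{eq:bounded} in the next three lemmas, and we fix an integer $\Gamma\ge2$.

\begin{definition}
Let $J\subseteq N$, and let $u=(u_j)_{j\in J}$ be a vector of positive \emph{margins}. A continuation is \emph{$u$-admissible} if, for every $t$ and every $j\in J$, its $t$-th item has value at most $(\Gamma-1)\Gamma^{t-1}u_j$ to agent $j$. A history $\pi$ is \emph{$(J,u,T)$-saturated} if $|\pi|+T\le m$ and
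\[
\sigma_j(\pi s)\le\sigma_j(\pi)+u_j
\]
for every $j\in J$ and every $u$-admissible continuation $s$ with $|s|\le T$.
\end{definition}

At a saturated history, the adversary may present items worth far more than an agent's margin, yet the algorithm never lets her score rise by more than that margin. The values of agents outside $J$ are unrestricted. The next lemma shows that this state persists.

\begin{lemma}\label{lem:persist}
If $\pi$ is $(J,u,T)$-saturated and $s$ is $u$-admissible with $|s|=t\le T$, then $\pi s$ is $(J,\Gamma^tu,T-t)$-saturated.
\end{lemma}
\begin{proof}
Fix $j\in J$. The total value of $s$ to $j$ is at most $(\Gamma^t-1)u_j$, so
\[
\sigma_j(\pi)\le\sigma_j(\pi s)+(\Gamma^t-1)u_j .
\]
Let $s'$ be $\Gamma^tu$-admissible with $|s'|\le T-t$. Then $ss'$ is $u$-admissible, and therefore
\[
\sigma_j(\pi ss')\le\sigma_j(\pi)+u_j\le\sigma_j(\pi s)+\Gamma^tu_j.\qedhere
\]
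\end{proof}

We now saturate one more agent without disturbing the others. This is where we use the length penalty of Du and Sun~\cite{DS26}. Define
\[
f(T)=(k+1)(T+1)\Gamma^T+T .
\]

\begin{lemma}\label{lem:extend}
Let $T\ge1$, let $\pi$ be $(J,u,f(T))$-saturated, and let $i\notin J$. Then some history is $(J\cup\{i\},u^\star,T)$-saturated for some vector $u^\star$ of positive margins.
\end{lemma}
\begin{proof}
Set
\[
\Lambda=1+V_i(\pi),\qquad u^\star_i=\Lambda\,\Gamma^{-T},\qquad\lambda=\frac{u_i^\star}{T+1}.
\]
Let $\mathcal S$ be the set of $u$-admissible continuations that have at most $f(T)$ items, each of value at most $\Lambda$ to agent $i$. For $s\in\mathcal S$, define the penalized score
\[
F(s)=\sigma_i(\pi s)-\lambda|s| .
\]
For every $s\in\mathcal S$, we have $H_i(\pi s)\le\Lambda$, and so $\sigma_i(\pi s)\le k\Lambda$ by~\eqref{eq:bounded}. The empty continuation has penalized score $\sigma_i(\pi)>-\Lambda$. Thus $F^\star=\sup_{s\in\mathcal S}F(s)$ is finite and exceeds $-\Lambda$. Choose $s^\star\in\mathcal S$ with $F(s^\star)>F^\star-\lambda$.

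The penalty keeps $s^\star$ short. Indeed,
\[
\lambda|s^\star|=\sigma_i(\pi s^\star)-F(s^\star)<(k+1)\Lambda+\lambda .
\]
Since $(k+1)\Lambda/\lambda=(k+1)(T+1)\Gamma^T$ is an integer, it follows that $|s^\star|\le f(T)-T$.

Let $\pi^\star=\pi s^\star$, and let $u^\star_j=\Gamma^{|s^\star|}u_j$ for $j\in J$. By Lemma~\ref{lem:persist}, we have $|\pi^\star|+T\le m$, and the saturation inequality holds at $\pi^\star$ for every $j\in J$.

It remains to check agent $i$. Let $s$ be $u^\star$-admissible with $|s|\le T$. Each item of $s$ is worth at most $\Gamma^Tu_i^\star=\Lambda$ to her. Also, $s^\star s$ is $u$-admissible and has at most $f(T)$ items. Hence $s^\star s\in\mathcal S$, and $F(s^\star s)\le F^\star<F(s^\star)+\lambda$. Rearranging gives
\[
\sigma_i(\pi^\star s)-\sigma_i(\pi^\star)<\lambda(|s|+1)\le u_i^\star.\qedhere
\]
\end{proof}

Write $f^{(c)}$ for the $c$-fold iterate of $f$.

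\begin{lemma}[Simultaneous saturation]\label{lem:saturate}
Let $c\in[n]$ and $T\ge1$. If $m\ge f^{(c)}(T)$, then some history is $([c],u,T)$-saturated for some vector $u$ of positive margins.
\end{lemma}
\begin{proof}
The empty history is saturated for $J=\varnothing$ with horizon $f^{(c)}(T)$. Apply Lemma~\ref{lem:extend} to the agents $1,\dots,c$ in turn. After agent $i$ is added, the horizon is $f^{(c-i)}(T)$.
\end{proof}

\subsub_section*{Overflowing the Buffer}

The idea of the construction is as follows. We saturate $b+1$ agents and then present \emph{probes}. Each probe has one saturated agent as its \emph{owner}. It is worth so much more than her margin that it can be allocated only to her. Since the buffer has only $b$ slots, some saturated agent always has no probe waiting, and we make her the owner of the next one. All probes are very valuable to agent $b+2$, who can receive only the few that remain in the buffer at the end.

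\begin{proof}[Proof of Theorem~\ref{thm:goods-lb}]
Let $R\ge2$ be an integer, and set
\[
\rho=1-\frac1R,\qquad k=1,\qquad\Gamma=R+2,\qquad T=R(b+2).
\]
Assume that $m\ge f^{(b+1)}(T)$. Suppose, for a contradiction, that the algorithm ensures
\begin{equation}\label{eq:weak}
v_i(A_i)+H_i\ge V_i/R\qquad\text{for every agent }i
\end{equation}
on all instances with $m$ goods. Then each agent $i$ is finally charged $V_i-v_i(A_i)\le\rho V_i+H_i$, so~\eqref{eq:bounded} holds. By Lemma~\ref{lem:saturate}, there is a $([b+1],u,T)$-saturated history $\pi_0$.

Let $z=b+2$, which is an agent because $b\le n-2$, and let $W=1+V_z(\pi_0)$. We present $T$ probes and write $\pi_t$ for the history after the $t$-th one. The owner of probe $t$ is any agent $j\in[b+1]$ who owns no probe in the buffer at $\pi_{t-1}$. This probe is worth $(\Gamma-1)\Gamma^{t-1}u_j$ to $j$, is worth $W$ to $z$, and is worth zero to everyone else. The sequence of probes is $u$-admissible.

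\begin{claim}\label{claim:probe}
During these $T$ rounds, no probe is allocated to an agent other than its owner.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:probe}]
Suppose that probe $t$, with owner $j$, goes to another agent in round $t'\ge t$. It is in the buffer at $\pi_t,\dots,\pi_{t'-1}$, so $j$ owns none of the probes $t+1,\dots,t'$. Let $\eta=(R+1)\Gamma^{t-1}u_j$ be its value to $j$. From $\pi_{t-1}$ to $\pi_{t'}$, the total $V_j$ grows by exactly $\eta$, and $C_j$ grows by at least $\eta$. Hence
\[
\sigma_j(\pi_{t'})-\sigma_j(\pi_{t-1})\ge\frac{\eta}{R}>\Gamma^{t-1}u_j .
\]
However, $\pi_{t-1}$ is $([b+1],\Gamma^{t-1}u,T-t+1)$-saturated by Lemma~\ref{lem:persist}, and the probes $t,\dots,t'$ form a $\Gamma^{t-1}u$-admissible continuation. This is a contradiction.
\end{proof}

By the claim, at least $T-b$ probes are charged to $z$ at $\pi_T$. Also, $TW\le V_z(\pi_T)<(T+1)W$ and $H_z(\pi_T)=W$. Therefore
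\[
\sigma_z(\pi_T)=C_z(\pi_T)-V_z(\pi_T)+\frac{V_z(\pi_T)}{R}>(T-b)W-(T+1)W+(b+2)W=W,
\]
which contradicts~\eqref{eq:bounded}. So some instance with $m$ goods violates~\eqref{eq:weak}. By Lemma~\ref{lem:weak}, the allocation on that instance is not $\alpha$-PROP1, $\alpha$-MMS or $\alpha$-EF1 for any $\alpha\ge n/R$.

It remains to choose $R$. For every integer $x\ge1$, we have $f(x)\le(3x+2)\Gamma^x\le\Gamma^{3x}$, since $\Gamma\ge4$. Let $y(x)=6x\ln\Gamma$. Then
\[
y(f(x))\le6\,\Gamma^{3x}\ln\Gamma\le\Gamma^{6x}=e^{y(x)} .
\]
Iterating this inequality and using $x\le y(x)$ shows that $m\ge f^{(b+1)}(T)$ holds whenever
\[
L\ge y(T)=6R(b+2)\ln(R+2).
\]
Take $R=\bigl\lfloor\frac{L}{6(b+2)\ln L}\bigr\rfloor$. For sufficiently large $m$, we have $2\le R\le L-2$, so this condition holds. We also have $R\ge\frac{L}{12(b+2)\ln L}$, which gives the stated bound.
\end{proof}

\section{Chores}

For chores, an algorithm may leave some agents idle. This turns the threshold of the previous section into a gradual trade-off.

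\subsection{Chores: A Deterministic Algorithm}

A buffer of size $b$ is enough to balance $b+1$ agents, so we use only that many.

\begin{theorem}\label{thm:chores-alg}
For chores and $0\le b\le n-1$, there is a deterministic algorithm with a buffer of size $b$ that is $\frac{n}{b+1}$-PROP1 and $\bigl(\frac{n}{b+1}+1\bigr)$-MMS.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:forest} with weight $\frac1{b+1}$ for the first $b+1$ agents and weight zero for the others. By Lemma~\ref{lem:forest}(ii), each agent has cost at most $V_i/(b+1)$ after removing at most one of her chores. This is the PROP1 guarantee. The MMS guarantee follows because $\MMS_i\ge\max\{V_i/n,H_i\}$.
\end{proof}

\subsection{Chores: An Impossibility Result}

We show that the idle agents cannot be used to improve the ratio.

\begin{theorem}\label{thm:chores-lb}
Let $1\le\alpha<\frac{n}{b+1}$, and let $m$ be sufficiently large in terms of $n$, $b$ and $\alpha$. Every deterministic algorithm with a buffer of size $b$ has an instance with $m$ chores on which its allocation is neither $\alpha$-PROP1 nor $\alpha$-MMS.
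\end{theorem}

The idea is to saturate all $n$ agents and then present $b+1$ identical chores. One of them must be allocated. Together they raise each agent's allowance by less than the cost of one such chore, so nobody can take it.

\begin{proof}[Proof of Theorem~\ref{thm:chores-lb}]
Set $\rho=\alpha/n$, $k=n$ and $T=b+1$. Since $(b+1)\rho<1$, we can choose an integer $\Gamma\ge2$ with
\[
(\Gamma-1)\bigl(1-(b+1)\rho\bigr)>1 .
\]
Let $m\ge f^{(n)}(T)$. Suppose that, on every instance with $m$ chores, the allocation is $\alpha$-PROP1 or $\alpha$-MMS. By Lemma~\ref{lem:weak} and $\alpha<n$, each agent $i$ is finally charged at most $\rho V_i+kH_i$. So~\eqref{eq:bounded} holds, and Lemma~\ref{lem:saturate} gives an $(N,u,T)$-saturated history $\pi$.

Let $s$ consist of $b+1$ chores, each of cost $(\Gamma-1)u_j$ to every agent $j$. This continuation is $u$-admissible. The buffer cannot hold all of these chores, so by the end of $s$ some agent $j$ has received one of them. For this agent,
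\[
\sigma_j(\pi s)-\sigma_j(\pi)\ge(\Gamma-1)u_j-\rho(b+1)(\Gamma-1)u_j>u_j ,
\]
which contradicts the saturation of $\pi$.
\end{proof}

\section{Fairness in Every Round}

So far, we have judged only the final allocation. We now require the allocated goods to be fair after every round, as in~\cite{AGMP26}. The definition of $\alpha$-EF$k$ applies to a partial allocation without change, and buffered goods are ignored. This requirement is much harder to meet, because a buffered good can no longer compensate an agent.

\begin{theorem}\label{thm:every-round}
Let $n\ge2$, $k\ge1$, $b\ge0$, $\alpha\in(0,1]$ and $m\ge(b+2)^{nk+1}$. Every deterministic algorithm with a buffer of size $b$ has an instance with $m$ goods in which, after some round, the partial allocation is not $\alpha$-EF$k$.
\end{theorem}

The adversary maintains a stack of goods that two agents rank in the same order. Allocating a good from the stack makes at least one of these agents envious. The algorithm can remove that envy only by allocating an older good from the stack, and the supply of older goods runs out.

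\begin{proof}[Proof of Theorem~\ref{thm:every-round}]
Agents $3,\dots,n$ value every good at zero. For each of the agents $1$ and $2$, the adversary maintains a strict ranking of the arrived goods and inserts each new good at a position of its choice.

We first realize these rankings by values. For each of the two agents, give a new good the exponent $e$ that is the midpoint of the exponents of its two neighbors in her ranking. A missing lower or upper neighbor has exponent $0$ or $1$, respectively. The exponents are distinct multiples of $2^{-m}$. Let the value of the good be $(2m/\alpha)^{2^me}$. Then each good is worth at least $2m/\alpha$ times any lower-ranked good. Consequently, $\alpha$-EF$k$ fails whenever another bundle contains $k+1$ goods that the agent ranks above all of her own goods.

The adversary keeps a list $Z$ of goods in arrival order, which is initially empty. For $i\in\{1,2\}$, let $Z_i$ be the goods of $Z$ that have not been allocated to $i$. The adversary maintains the following invariant:
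\begin{quote}
agent $i$ ranks the goods of $Z_i$ above all other arrived goods, and among them she ranks older goods higher.
\end{quote}
In each round, it inserts the new good directly below $Z_i$ in the ranking of each $i\in\{1,2\}$, and appends the good to $Z$. If the algorithm then allocates some goods of $Z$, the adversary takes the oldest of these and deletes all later goods from $Z$. The resulting $Z_i$ is an initial segment of the list $Z_i$ just after the insertion, so the invariant is preserved.

Suppose that the partial allocation is $\alpha$-EF$k$ after every round. Then no bundle $A_j$ contains $k+1$ goods of $Z$. Otherwise, an agent $i\in\{1,2\}\setminus\{j\}$ would rank these goods above all of her own. So, after each round, $Z$ contains at most $nk$ allocated goods and at most $b$ buffered goods.

Encode $Z$ as a binary word, with $0$ for a buffered good and $1$ for an allocated good. Each round appends a $0$. It may then change one $0$ to a $1$ and delete all later letters. In either case, the word strictly increases in lexicographic order, where a proper prefix counts as smaller. Including the initial empty word, we obtain $m+1$ distinct words.

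A word with exactly $c$ ones is determined by the lengths of its $c+1$ runs of zeros, each between $0$ and $b$. Hence the number of possible words is at most
\[
\sum_{c=0}^{nk}(b+1)^{c+1}\le(b+2)^{nk+1}\le m,
\]
a contradiction.
\end{proof}

\section{Conclusion}

We determined how large a reordering buffer must be for general additive valuations. For goods, the PROP1 ratio that can be guaranteed independently of $m$ is $0$ for $b\le n-2$ and $1$ for $b\ge n-1$. For chores, the optimal PROP1 ratio is $\frac{n}{b+1}$ for every $b\le n-1$. A buffer of linear size is also necessary and sufficient for a positive approximation of MMS and of EF1 for goods. In contrast, no bounded buffer maintains approximate envy-freeness in every round. The first two lower bounds both follow from simultaneous saturation, which needs only one bounded score per agent and the freedom to rescale each agent's values separately.

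Some bounds remain loose. For MMS and EF1, we place the smallest useful buffer between $n-1$ and $2n-2$, and we do not treat exact EF1 for the final allocation. For goods with $1\le b\le n-2$, the optimal PROP1 ratio lies between the $\Omega(\frac{1}{\log(nm)})$ guarantee of~\cite{DS26}, which uses no buffer, and the bound of Theorem~\ref{thm:goods-lb}. It would be interesting to know whether each additional slot really replaces the loss by its logarithm. Our lower bounds also rely on adaptivity, and the thresholds may be different for randomized algorithms against an oblivious adversary.

\paragraph*{AI Disclosure.}
This manuscript, including its proofs, was produced by an AI system. It has not been independently refereed.

\end{document}
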